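\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\partial_t}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Nx}{\nabla_x}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise limit sets and stabilization]
{Pointwise limit sets and stabilization for a weakly coupled PDE-ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stabilization theorem of Efendiev and Zelik
for a damped second order ODE with a non-monotone nonlinearity, weakly
coupled to a heat equation.
\par
The proof compares the upper and lower limits in time of the solution at
each point of the domain. Beyond the boundedness of the trajectory and the
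energy identity, it needs only Fubini's theorem, Fatou's lemma and the
mean value theorem. It also gives convergence almost everywhere and an
explicit smallness condition, which involves neither the damping nor the
domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

This note deals with the system
\begin{equation}\label{0.main}
\begin{cases}
\Dt^2 v+\varphi(v)\Dt v+f(v)=\alpha w,\\
\Dt w-\Dx w+w=v,\qquad \partial_n w\big|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $x$ ranges over a smooth bounded domain $\Omega\subset\R^n$ with
$n\le3$, and $\alpha>0$ is the coupling constant. The damping $\varphi$ is
strictly positive, and $f$ is superlinear but need not be monotone. The
precise conditions are listed in Section~\ref{s1}.

Systems of this form come from the forest model of Kuznetsov, Antonovsky,
Biktashev and Aponina \cite{K} once the density of young trees has been
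eliminated. Then $v$ stands for the old trees and $w$ for the seeds. Chuan,
Tsujikawa and Yagi \cite{CTY} used a Lyapunov function to study the
$\omega$-limit sets of that model. For monotone nonlinearities, Efendiev
and Zelik \cite{EZ} constructed a smooth global attractor of
\eqref{0.main}, and Li and Cantin \cite{LC} obtained convergence in the
forest model from a {\L}ojasiewicz--Simon inequality.

Our subject is the non-monotone case. Here there may be uncountably many
discontinuous equilibria, and they need not form a compact set. The main
theorem of \cite{EZ} (Theorem~4.4 there) says that stabilization takes
place all the same: \emph{if the zeros of $f$ are simple and $\alpha$ is
small, then every trajectory converges to a single equilibrium in
$L^p(\Omega)$ for all $p<\infty$.} The only proof known to us is the
original one. It bounds the $L^1$-norm in space and time of the time
derivatives. For this it uses an absorbing ball uniform in $\alpha$,
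parabolic smoothing, Kato's inequality and, above all, the theory of
non-autonomous perturbations of regular attractors together with
exponential dichotomies.

We show that none of these tools is needed. The energy identity puts
$\Dt v$ and $\Dt w$ in $L^2(\R_+\times\Omega)$, and this already forces
$$
f(v(t,x))-\alpha w(t,x)\to0\quad\text{as }t\to\infty,
\quad\text{for almost every }x.
$$
The limit points of $t\mapsto v(t,x)$ fill an interval. For small
$\alpha$, the function $f$ is small on the \emph{whole} of this interval,
so $|f'|\ge m>0$ on it. Hence the limiting oscillation of $v(\cdot,x)$ is
at most $\alpha/m$ times that of $w(\cdot,x)$. The heat equation only
averages, so the oscillation of $w$ does not exceed the largest
oscillation of $v$. If $\alpha<m$, both must vanish. We never need to know
which zero of $f$ is approached at a given point, or whether that zero is
stable.

The separate ingredients have a history. The Lyapunov function, and the
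order in which the a priori bounds are derived, are taken from \cite{EZ}.
Following a solution at a fixed $x$ and confining it to one branch of a
non-monotone nonlinearity is a familiar idea for first order equations;
see Andrews and Ball \cite{AB}, Pego \cite{P}, and Krej\v c\'\i\ and Zheng
\cite{KZ}. Close in spirit is the theorem of Hutson and Grinfeld \cite{HG}
on convergence for a first order bistable equation with small nonlocal
dispersal. Passing to upper and lower limits under a heat kernel is the
method of fluctuations; see Thieme and Zhao \cite{TZ} and Zhao \cite{Z}.
What we add is the observation that the relation displayed above can take
the place of any analysis of the phase portrait of the second order ODE.

Section~\ref{s1} proves that trajectories are bounded and have a finite
dissipation integral. Section~\ref{s2} describes their pointwise limit
sets for arbitrary $\alpha$. The stabilization theorem,
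Theorem~\ref{Th3.main}, is deduced in Section~\ref{s3}. No result of
\cite{EZ} is used in the proofs, and the monotone attractor theory of that
paper is not revisited.

\section{A priori estimates and global solvability}\label{s1}

Throughout, the nonlinearities satisfy
\begin{equation}\label{1.assum}
\begin{cases}
1.\ \ \varphi,f\in C^1(\R),\\
2.\ \ \varphi(s)\ge\beta_0>0,\\
3.\ \ f(s)/s\to+\infty\ \text{ as }|s|\to\infty.
\end{cases}
\end{equation}
These conditions are weaker than those of \cite{EZ}, where
$\varphi,f\in C^2$, $f(s)s\ge-C+\gamma_0|s|^{2+\delta}$, and $f'$ is
bounded below. The phase space is the same:
$$
(v,\Dt v,w)\big|_{t=0}=(v_0,v_0',w_0)\in
\Phi_\infty:=[L^\infty(\Omega)]^2\times[L^\infty(\Omega)\cap H^1(\Omega)].
$$
A \emph{solution} is a weak solution of \eqref{0.main} for which
$(v,\Dt v,w)$ is bounded in $\Phi_\infty$ on compact time intervals. An
\emph{equilibrium} is a solution that does not depend on $t$.

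We use the following textbook facts about the linear heat equation (see,
e.g., \cite{D,LSU}). The Neumann heat kernel $G$ of $\Omega$ satisfies
\begin{equation}\label{1.G}
G\ge0,\qquad \int_\Omega G(\tau,x,z)\,dz=1,\qquad
\|G(\tau,x,\cdot)\|_{L^2}\le C(1+\tau^{-n/4}).
\end{equation}
For bounded $v$ and $w_0\in L^\infty\cap H^1$, the second equation of
\eqref{0.main} has the unique solution
\begin{equation}\label{1.duh}
w(t,x)=e^{-t}\int_\Omega G(t,x,z)w_0(z)\,dz
+\int_0^t\!\!\int_\Omega e^{-\tau}G(\tau,x,z)\,v(t-\tau,z)\,dz\,d\tau.
\end{equation}
This function is continuous for $t>0$ and belongs to
$H^1(0,T;L^2)\cap L^2(0,T;H^2)$. We always use this representative of $w$.

Substitute \eqref{1.duh} into the first equation of \eqref{0.main}. Picard
iteration for $(v,\Dt v)$ in $C([0,T];L^\infty)^2$ then gives a unique
local solution, which continues as long as $(v,\Dt v,w)$ stays bounded in
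$L^\infty$. By Fubini's theorem, for almost every $x$ the functions
$y:=v(\cdot,x)$ and $h:=\alpha w(\cdot,x)$ belong to $C^2$ and $H^1_{loc}$
respectively, and
\begin{equation}\label{1.ode}
y''+\varphi(y)y'+f(y)=h(t).
\end{equation}

We now fix a solution on its maximal interval of existence. Constants may
depend on this solution and on $\alpha$, but not on $t$ or $x$. Put
$F(s):=\int_0^sf(r)\,dr$.

\begin{proposition}\label{Prop1.energy}
Under \eqref{1.assum}, the solution satisfies
\begin{equation}\label{1.dis}
\|v(t)\|_{L^2}^2+
\int_0^t\big(\|\Dt v(\tau)\|_{L^2}^2+\|\Dt w(\tau)\|_{L^2}^2\big)\,d\tau\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let
$$
\mathcal L:=\int_\Omega\big(|\Dt v|^2+2F(v)-2\alpha vw
+\alpha w^2+\alpha|\Nx w|^2\big)\,dx.
$$
Testing the two equations with $2\Dt v$ and $2\alpha\Dt w$ gives
$$
\frac{d\mathcal L}{dt}
=-2\int_\Omega\big(\varphi(v)|\Dt v|^2+\alpha|\Dt w|^2\big)\,dx.
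$$
Since $2vw\le v^2+w^2$ and $F(s)/s^2\to+\infty$ as $|s|\to\infty$, we have
$$
\mathcal L\ge\int_\Omega\big(2F(v)-\alpha v^2\big)\,dx\ge\|v\|_{L^2}^2-C.
$$
Integration in time now yields \eqref{1.dis}.
\end{proof}

\begin{proposition}\label{Prop1.bound}
Under \eqref{1.assum}, the solution is global, and $v$, $\Dt v$ and $w$
are bounded on $\R_+\times\Omega$.
\end{proposition}

\begin{proof}
By \eqref{1.G}, \eqref{1.duh} and \eqref{1.dis},
$$
|w(t,x)|\le\|w_0\|_{L^\infty}
+C\int_0^\infty e^{-\tau}(1+\tau^{-n/4})\,d\tau,
$$
which is finite because $n\le3$. So $|h|\le H$ in \eqref{1.ode}, with $H$
independent of $x$.

To bound $y$ we use the classical Li\'enard variable $y'+\Psi(y)$, where
$\Psi(s):=\int_0^s\varphi(r)\,dr$. Its time derivative is $h-f(y)$. Hence
the function
$$
S:=\tfrac12(y')^2+\tfrac12\big(y'+\Psi(y)\big)^2+2F(y)
$$
satisfies
\begin{align*}
S'&=2hy'-\varphi(y)(y')^2-\Psi(y)\big(f(y)-h\big)\\
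&\le 2H|y'|-\beta_0(y')^2-|\Psi(y)|\big(f(y)\operatorname{sgn}y-H\big).
\end{align*}
As $|y|+|y'|\to\infty$, the last line tends to $-\infty$, while
$S\to+\infty$. Thus there is a level $S_*$, independent of $x$, above
which $S'<0$, and so $S(t)\le\max\{S(0),S_*\}$. This bounds $y$ and $y'$
uniformly in $t$ and $x$. In particular, the solution is global.
\end{proof}

\section{Arbitrary coupling: pointwise limit sets}\label{s2}

In this section $\alpha>0$ is arbitrary and $(v,w)$ is any solution. Set
$$
v_-(x):=\liminf_{t\to\infty}v(t,x),\qquad
v_+(x):=\limsup_{t\to\infty}v(t,x),
$$
and define $w_\pm$ in the same way. These functions are bounded, and they
are measurable because the limits may be taken along rational $t$. Each
equation of \eqref{0.main} gives one relation between them. We begin with
the ODE.

\begin{lemma}\label{Lem2.ode}
For almost every $x\in\Omega$, we have $\Dt v(t,x)\to0$ as $t\to\infty$
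and
\begin{equation}\label{2.ode}
\alpha w_-(x)\le f(s)\le\alpha w_+(x)
\quad\text{for all }s\in[v_-(x),v_+(x)].
\end{equation}
\end{lemma}

\begin{proof}
Recall Barb\u alat's lemma: if $g(t)$ has a finite limit as $t\to\infty$
and $g'$ is uniformly continuous, then $g'(t)\to0$. (Indeed, $g'(t)$ is
close to $(g(t+\tau)-g(t))/\tau$, uniformly in $t$, when $\tau$ is small.)

By \eqref{1.dis} and Fubini's theorem, for almost every $x$ the functions
in \eqref{1.ode} satisfy $y',h'\in L^2(\R_+)$. In particular, $h$ is
uniformly continuous. By Proposition~\ref{Prop1.bound} and \eqref{1.ode},
the functions $y$, $y'$ and $y''$ are bounded. Hence $(y')^2$ and
$y''=h-f(y)-\varphi(y)y'$ are uniformly continuous too. Barb\u alat's
lemma with $g=\int_0^t(y')^2$ gives $y'\to0$, and then with $g=y'$ it
gives $y''\to0$. So \eqref{1.ode} shows that
$$
f(v(t,x))-\alpha w(t,x)\to0.
$$
Since $v(\cdot,x)$ is continuous, every $s\in[v_-(x),v_+(x)]$ is the limit
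of $v(t_k,x)$ along some sequence $t_k\to\infty$. Then
$f(s)=\lim_k\alpha w(t_k,x)$, and \eqref{2.ode} follows.
\end{proof}

For the heat equation, let $K:=(1-\Dx)^{-1}$ with Neumann boundary
conditions, that is,
$$
(Ku)(x)=\int_0^\infty\!\!\int_\Omega e^{-\tau}G(\tau,x,z)\,u(z)\,dz\,d\tau.
$$
By \eqref{1.G}, $e^{-\tau}G(\tau,x,z)\,dz\,d\tau$ is a probability measure
for each $x$. In particular, $|Ku|\le\|u\|_{L^\infty}$.

\begin{lemma}\label{Lem2.heat}
For every $x\in\Omega$,
\begin{equation}\label{2.heat}
(Kv_-)(x)\le w_-(x)\le w_+(x)\le(Kv_+)(x).
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ by zero to $t<0$. The first term in \eqref{1.duh} tends to
zero. The second is the integral of the bounded function $v(t-\tau,z)$
against the probability measure above. For every $\tau$ and almost every
$z$, the lower and upper limits of this function as $t\to\infty$ are
$v_-(z)$ and $v_+(z)$. Fatou's lemma gives \eqref{2.heat}.
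\end{proof}

\section{Weak coupling: convergence to a single equilibrium}\label{s3}

As in \cite{EZ}, we now suppose that the zeros of $f$ are simple:
\begin{equation}\label{3.hyp}
f(s)=0\ \Longrightarrow\ f'(s)\ne0.
\end{equation}
To say how small $\alpha$ must be, put
$$
R_\alpha:=\max\{|s|:\ |f(s)|\le\alpha|s|\},\qquad
\Sigma_\alpha:=\{s\in\R:\ |f(s)|\le\alpha R_\alpha\}.
$$
By \eqref{1.assum}, both sets in braces are compact, and they are nonempty
since $f$ has a zero. The condition we need is
\begin{equation}\label{3.small}
m_\alpha:=\min_{s\in\Sigma_\alpha}|f'(s)|>\alpha.
\end{equation}

\begin{lemma}\label{Lem3.small}
If \eqref{1.assum} and \eqref{3.hyp} hold, there is $\alpha_0>0$,
depending only on $f$, such that \eqref{3.small} holds for
$0<\alpha\le\alpha_0$.
\end{lemma}

\begin{proof}
The number $R_\alpha$ is nondecreasing in $\alpha$. So the compact sets
$\Sigma_\alpha\cap\{|f'|\le\alpha\}$ shrink as $\alpha\downarrow0$, and
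their intersection is $\{f=f'=0\}=\varnothing$. Hence they are empty for
all small $\alpha$.
\end{proof}

\begin{theorem}\label{Th3.main}
Let \eqref{1.assum} and \eqref{3.hyp} hold, and let $0<\alpha\le\alpha_0$
or, more generally, let $\alpha$ satisfy \eqref{3.small}. Then for every
solution of \eqref{0.main} with initial data in $\Phi_\infty$ there is an
equilibrium $(\bar v,0,\bar w)\in\Phi_\infty$ such that
$$
(v(t),\Dt v(t),w(t))\to(\bar v,0,\bar w)\quad\text{as }t\to\infty,
$$
almost everywhere in $\Omega$ and in $[L^p(\Omega)]^3$ for every
$1\le p<\infty$.
\end{theorem}

\begin{proof}
We first locate the intervals $[v_-(x),v_+(x)]$. Let
$M:=\max\{\|v_-\|_{L^\infty},\|v_+\|_{L^\infty}\}$. By \eqref{2.heat},
$|w_\pm|\le M$. So \eqref{2.ode} gives, for almost every $x$,
\begin{equation}\label{3.M}
|f(s)|\le\alpha M\quad\text{for all }s\in[v_-(x),v_+(x)].
\end{equation}
By the definition of $M$, the endpoints of these intervals come
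arbitrarily close to a number $s_*\in\{-M,M\}$. By continuity,
$|f(s_*)|\le\alpha M=\alpha|s_*|$, and therefore $M\le R_\alpha$. Now
\eqref{3.M} shows that $[v_-(x),v_+(x)]\subset\Sigma_\alpha$ for almost
every $x$.

Thus $|f'|\ge m_\alpha$ on each of these intervals. Using in turn the mean
value theorem, \eqref{2.ode} and \eqref{2.heat}, we find that almost
everywhere
\begin{align*}
m_\alpha(v_+-v_-)&\le|f(v_+)-f(v_-)|\le\alpha(w_+-w_-)\\
&\le\alpha K(v_+-v_-)\le\alpha\|v_+-v_-\|_{L^\infty}.
\end{align*}
Take the essential supremum. Since $m_\alpha>\alpha$, we get
$v_+=v_-=:\bar v$ almost everywhere.

Then \eqref{2.heat} gives $w_+=w_-=K\bar v=:\bar w$, and \eqref{2.ode}
gives $f(\bar v)=\alpha\bar w$. The function
$\bar w\in H^2\cap L^\infty$ solves the Neumann problem
$-\Dx\bar w+\bar w=\bar v$, so $(\bar v,0,\bar w)$ is an equilibrium.
Since also $\Dt v\to0$ by Lemma~\ref{Lem2.ode}, the trajectory converges
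to this equilibrium almost everywhere. It is bounded by
Proposition~\ref{Prop1.bound}, so convergence in $L^p$ follows by
dominated convergence.
\end{proof}

\begin{remark}
Condition \eqref{3.small} is easy to check. For $f(s)=s^3-s$ we have
$R_\alpha=\sqrt{1+\alpha}$. If $\alpha\le3/10$, then
$\alpha R_\alpha<0.35$. On the other hand, $|f'(s)|\le\alpha$ implies
$7/30\le s^2\le13/30$, and there $|f(s)|>0.37$. So one may take
$\alpha_0=3/10$, for every admissible $\varphi$ and $\Omega$.
\end{remark}

\begin{remark}
The restriction $p<\infty$ cannot be dropped, since a smooth trajectory
may have a discontinuous limit \cite[Remark~4.5]{EZ}. The argument of
\cite{EZ} also shows, as an intermediate step, that
$\Dt v,\Dt w\in L^1(\R_+\times\Omega)$. Our proof bypasses that estimate
and does not recover it. We make no claim when \eqref{3.small} fails. The
examples of Park and Pego \cite{PP} show that, in a related nonlocal
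gradient flow, bounded trajectories need not converge.
\end{remark}

\end{document}
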